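\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\dd}{\mathrm d}
\newcommand{\Sig}{\mathrm{Sig}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\cW}{\mathcal W}
\newcommand{\ins}[1]{\langle #1\rangle}
\newcommand{\sh}{\mathsf h}
\newcommand{\sg}{\mathsf g}

\title{\bf Sharp discretization rates and a weak error expansion\\
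for Gaussian signatures and rough differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be a Gaussian process with independent components of roughness
$H\in(\frac14,1)$, and replace it by its polygonal interpolant with step $\delta$. Huber
recently proved that this changes each fixed level of the expected signature by
$O(\delta^{\min(2H,4H-1)})$, and found the leading constant at level $4$. We prove the same
rate for the untruncated signature and for smooth functions of solutions of nonlinear rough
differential equations, over a larger class of drivers. For $H\le\frac12$ this class is
defined by a single bound on the row sums of the increment covariance matrix. In the same
generality the strong error is $O(\delta^{2H-1/2})$, with no loss in the exponent. For
fractional Brownian motion we expand the weak error in the powers $\delta^{k(4H-1)}$ and
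$\delta^{2H}$, with remainder $O(\delta^{\min(6H-1,2)})$, up to a logarithm at $H=\frac34$.
The coefficients are explicit in terms of Lie brackets and give the leading constant at
every level. Richardson extrapolation then yields a bias of order smaller than
$\delta^{1/2}$ for every $H>\frac14$.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $X$ be a centred Gaussian process in $\RR^d$, $d\ge2$, on $[0,1]$, and let $X^n$ be its
piecewise-linear interpolant with step $\delta=1/n$. For a functional $F$ of the rough path
above $X$ we study the weak and the strong error,
\[
 \cW:=\E F(X^n)-\E F(X),\qquad \|F(X^n)-F(X)\|_{L^2}.
\]
Our starting point is the main theorem of Huber \cite{Huber}. It states that, when $F$ is
the signature truncated at a fixed level,
\[
 \cW=O(\delta^{\gamma}),\qquad \gamma:=\min(2H,4H-1),
\]
uniformly over a class $\mathcal P(H,L)$ given by five conditions and a moment bound. For
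fractional Brownian motion (fBm) it also gives the leading constant at level $4$. The
constants of the higher levels, the untruncated signature, and the sharp strong rate other
than for fBm with $H\ge\frac12$ are left open in \cite[\S9]{Huber}. We treat all three, by a
method that applies equally to nonlinear equations.

\paragraph{The setting.} The driver belongs to the class $\cG(H,L)$ of
Definition~\ref{def:class}. For $H\le\frac12$ its components are independent, and the only
further requirement is that their increments $\Delta^i_a$ over the cells satisfy
\[
 \max_a\sum_b|\E[\Delta^i_a\Delta^i_b]|\le L\delta^{2H}\qquad\text{at every mesh.}
\]
Up to the value of $L$, the class contains the Gaussian part of every law in
$\mathcal P(H,L)$, as well as fractional Ornstein--Uhlenbeck processes
(Appendix~\ref{app:class}). The two main examples of $F$ are the following.
\begin{enumerate}[label=(\alph*),itemsep=1pt]
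\item The whole signature of $\theta te_1+X_t$, in the norm
$\|v\|_r^2=\sum_{m\ge0}r^{2m}\|v_m\|^2$. Here $v_m$ is the level-$m$ component, and
$r\ge1$ is arbitrary.
\item $f(Y_1)$, where $\dd Y=A_0(Y)\,\dd t+\sum_iA_i(Y)\,\dd X^i$ is a rough differential
equation and $f,A_0,\dots,A_d$ are of class $C_b^\infty$.
\end{enumerate}
In (a) put $A_i=e_i$, $A_0=\theta e_1$ and $f=1$, and let $S_{s,t}$ be the signature over
$[s,t]$. In (b) let $S_{s,t}$ be composition with the flow, and evaluate all functions at
$Y_0$. In both cases $F=S_{0,1}f$.

\paragraph{The mechanism.} We join $X^n$ to $X^{2n}$ by a line segment and differentiate
$F$ along it. On each cell the derivative is exactly a combination of products
$\xi^i_a\Delta^j_a$, where $\xi_a$ is the displacement of the midpoint. The coefficient
contains the bracket $[A_i,A_j]$, so only $i\ne j$ occurs and the two factors are
independent. Integrating both by parts gives the weak rate, and the same operation on the
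square gives the strong rate. Each integration by parts inserts one more operator into the
product $S_{0,t}[A_i,A_j]S_{t,1}$. Moving the new operators to the time $t$ creates
commutators, and these are the coefficients of the expansion.

\paragraph{Main result 1: the two rates.} For $H\in(\frac14,1)$ and $F$ as in (a) or (b),
\[
 |\cW|\le C\delta^{\gamma},\qquad \|F(X^n)-F(X)\|_{L^2}\le C\delta^{2H-1/2},
\]
uniformly over $\cG(H,L)$ (Theorem~\ref{thm:rates}). Neither bound can be improved, by the
lower bounds for fBm in \cite[\S\S5--7]{Huber}.

\paragraph{Main result 2: the expansion.} Put
\begin{equation}\label{eq:Q}
 Q:=\sum_{1\le i<j\le d}[A_i,A_j]^2,\qquad
 \Lambda_j:=\sum_{i=1}^d[A_i,[A_i,A_j]]\quad(0\le j\le d).
\end{equation}
For fBm and $F$ as in (a) or (b), Theorem~\ref{thm:exp} states that
\[
 \boxed{\ \cW=\sum_{k=1}^{K}\bigl(\kappa\,\delta^{4H-1}\bigr)^k\cA_k
 -\frac{\delta^{2H}}{12}\,\cB+O\bigl(\delta^{\min(6H-1,\,2)}\bigr),\ }
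\]
with an extra logarithm in the remainder at $H=\frac34$. The sum runs over the $k$ with
$k(4H-1)<\min(6H-1,2)$, the number $\kappa=\kappa(H)$ is given by \eqref{eq:kappa}, and,
with $X^0_t=t$,
\[
 \cA_k=\int_{t_1<\dots<t_k}\E\bigl[S_{0,t_1}QS_{t_1,t_2}\cdots QS_{t_k,1}f\bigr]\dd t,
 \qquad
 \cB=\sum_{j=0}^d\E\int_0^1S_{0,t}\Lambda_jS_{t,1}f\,\dd X^j_t .
\]
The same formula holds below, at and above $H=\frac12$. The level-$4$ constants of
\cite{Huber} in these three regimes are special cases (Remark~\ref{rem:four}).

\paragraph{Main result 3: every level, and extrapolation.} For fBm the weak error of the
signature has exact order $\delta^\gamma$ at every even level $m\ge4$. With a drift it has
this order at every level $m\ge4$ (Corollary~\ref{cor:levels}). A fixed linear combination
of $F(X^n),F(X^{2n}),\dots$, with weights depending only on $H$, has a bias of the order of
the remainder above (Corollary~\ref{cor:rich}). As $H\downarrow\frac14$ the exponent
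$\gamma$ tends to $0$, whereas the exponent after extrapolation stays above $\frac12$.

\paragraph{Related work.} The closest work is \cite{Huber}. The exponent $\gamma$, the
factor $\frac1{12}$ and, for $H<\frac12$, the series $\kappa$ were found there, and Gaussian
integration by parts is used there for the higher levels. Earlier, Passeggeri \cite{Pas}
obtained the weak rate $2H$ for the signature of fBm with $H>\frac12$, and Ni and Xu
\cite{NX} found the leading term for Brownian motion; see also \cite{ABPR}.

For differential equations driven by Brownian motion, weak error expansions and their use
for extrapolation go back to Talay and Tubaro \cite{TT}. For fBm, the weak error of the
modified Euler scheme is treated by Hu, Liu and Nualart \cite{HLN} when $H>\frac12$. Le\'on,
Liu and Tindel \cite{LLT} prove the rate $4H-1-\varepsilon$ for that scheme when
$H\in(\frac13,\frac12)$, under less smoothness than we assume. We know of no earlier sharp
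weak rate or expansion for general multidimensional equations with $H<\frac12$.

Friz and Riedel \cite{FR} proved the strong rate $2H-\frac12-\varepsilon$ for
$H\in(\frac14,\frac12]$, and \cite{BFRS} gives its $L^r$ form for differential equations.
For $H>\frac13$, sharp strong results for the Wong--Zakai and related schemes are in
\cite{Nag,LT,AN}. For the truncated signature of fBm with $H>\frac12$ the sharp bound is
stated in \cite[\S7]{Huber}. What our strong bound adds is the whole range $H>\frac14$, the
uniformity over the class, and the removal of the truncation. For $H\le\frac14$, Hairer
\cite{Hai} obtains a diffusion along the Lie brackets as a rescaled limit. The operator $Q$
has the form of its generator.

Several tools are borrowed. Comparing consecutive dyadic interpolants is the method of
Coutin and Qian \cite{CQ}, and an interpolation between a scheme and the solution appears
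in \cite{AN}. The operator form of the variation formulas is the chronological calculus of
\cite{AG}. Integration by parts is applied to weak errors in \cite{CKL} and to weighted sums
in \cite{NNT}. The moment bound is the argument of Cass, Litterer and Lyons \cite{CLL}, in
the form of \cite[Ch.~11]{FH}; it is applied to expected signatures in \cite{CL}. Our
row-sum condition is a relative of the mixed variation condition of \cite{FGGR}.

\paragraph{Organisation.} Section~\ref{sec:prelim} contains the deterministic calculus, and
\S\ref{sec:class} the class and the moment bounds. The rates are proved in
\S\ref{sec:rates} and the expansion in \S\ref{sec:exp}. Section~\ref{sec:cons} draws the
consequences, and \S\ref{sec:disc} lists what remains open. Appendix~\ref{app:class} gives
members of the class, and Appendix~\ref{app:const} evaluates two constants.

\section{Preliminaries: propagators and insertions}\label{sec:prelim}

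\subsection{Results from rough path theory}

Fix $H\in(\frac14,1)$ and put $\alpha:=\min(2H,1)\in(\frac12,1]$, so that
\[
 \gamma=2H-1+\alpha,\qquad \min(6H-1,2)=3\alpha-1 .
\]
Since $\frac\alpha2+\frac{1+\alpha}2>1$, we can fix $p\in(\frac2\alpha,4)$ and
$q\in(\frac2{1+\alpha},2)$ with $\frac1p+\frac1q>1$. Fix also
$\rho\in(\frac1\alpha,\frac p2)$.

Paths have coordinates $x^0,\dots,x^d$. We write $x_{s,t}=x_t-x_s$, and $x(I)$ for the
increment over an interval $I$. For $x$ of bounded variation, $\omega_x(s,t)$ is the
homogeneous $p$-variation norm on $[s,t]$ of its step-$\lfloor p\rfloor$ lift. Its $p$-th
power is continuous and superadditive. We use four known results.

\begin{enumerate}[label=(R\arabic*),itemsep=2pt]
\item Level $m$ of the signature over $[s,t]$ has norm at most
$(C\omega_x(s,t))^m/\Gamma(1+m/p)$ and is continuous in the rough path
\cite{Lyons}, \cite[Ch.~9]{FV}.
\item Let $\Phi_{s,t}$ be the flow of $\dd y=\sum_jV_j(y)\,\dd x^j$, with
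$V_j\in C_b^\infty$. If $\omega_x(s,t)\le1$, then, uniformly in $x$ and $y$,
$|\nabla^k\Phi_{s,t}(y)|\le C_k$ for $k\ge1$, and
$|\Phi_{s,t}(y)-y-\sum_jV_j(y)x^j_{s,t}|\le C\omega_x(s,t)^2$. The flow and its derivatives
are continuous in the rough path \cite[Cor.~10.15, Prop.~11.11, Thm.~11.12]{FV}.
\item $\omega_{x+h}(s,t)\le C(\omega_x(s,t)+\|h\|_{q\text{-var};[s,t]})$, and translation
by $h$ is continuous on rough paths \cite[Thm.~9.33, Cor.~9.35]{FV}.
\item Consider a centred continuous Gaussian process with independent components, whose
covariances have two-dimensional $\rho$-variation $V_\rho\le V$ over grids. The lifts of its
interpolants converge in probability, in $p$-variation, to its natural lift. The $r$-th
moment of the homogeneous $p$-variation norm of that lift is bounded in terms of
$r,V,\rho,p,d$ \cite[Thm.~15.33]{FV}, \cite[Thm.~1]{FV11}; see also \cite[\S3.2]{Huber}.
\end{enumerate}

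Starting from $0$, cut off successive intervals on which $\omega_x=1$, and let $N(x)$ be the
number of such intervals that fit in $[0,1]$. Every subinterval of $[0,1]$ is then a union of
at most $N(x)+1$ intervals on which $\omega_x\le1$.

\subsection{Systems}

The following definition covers both examples of the Introduction.

\begin{definition}[systems]\label{def:sys}
A \emph{system} is one of the following sets of data.
\begin{itemize}[itemsep=1pt]
\item[(L)] Bounded operators $A_0,\dots,A_d$ on a real separable Hilbert space $\mathsf E$,
a vector $f\in\mathsf E$, and $\ell=\mathrm{id}$. We put $\mathsf E_k=\mathsf E$ for all $k$
and call every bounded operator \emph{admissible}.
\item[(N)] Vector fields $A_0,\dots,A_d$ of class $C_b^\infty$ on a Euclidean space, viewed
as differential operators, a function $f\in C_b^\infty$, and
$\ell\varphi=\partial^\nu\varphi(y)$ for a fixed point $y$ and multi-index $\nu$. We put
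$\mathsf E_k=C_b^k$ and call differential operators with $C_b^\infty$ coefficients
\emph{admissible}.
\end{itemize}
Write $A(v)=\sum_{j=0}^dv^jA_j$. The \emph{propagator} of a piecewise-linear path $x$ solves
$\partial_tS_{s,t}=S_{s,t}A(\dot x_t)$, $S_{s,s}=1$. In case (N) it is
$S_{s,t}\varphi=\varphi\circ\Phi_{s,t}$. The \emph{output} is $F(x)=\ell(S_{0,1}f)$.
\end{definition}

We have $S_{s,t}S_{t,u}=S_{s,u}$ and $\partial_sS_{s,t}=-A(\dot x_s)S_{s,t}$. Example (b) is
case (N) with $\nu=0$. Example (a) is case (L) on the space of tensor series with
$\|v\|_r<\infty$, where $A_i$ is left multiplication by $e_i$ and has norm $r$. We write
$|\cdot|$ for the norm of an output, and $\|\cdot\|_{k\to l}$ for the norm of an operator
$\mathsf E_k\to\mathsf E_l$.

\begin{lemma}[propagator bounds]\label{lem:prop}
For each $k$ there is $C$ such that, with $N=N(x)$ and $\omega=\omega_x(s,t)$,
\begin{gather*}
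 \|S_{s,t}\|_{k\to k}\le C^{N+1},\qquad \|S_{s,t}-1\|_{k+2\to k}\le C^{N+1}\omega,\\
 \|S_{s,t}-1-A(x_{s,t})\|_{k+2\to k}\le C^{N+1}\omega^2 .
\end{gather*}
\end{lemma}

\begin{proof}
\emph{Step 1 ($\omega\le1$).} We prove the bounds with $C$ in place of $C^{N+1}$. The second
follows from the third. In case (L), $S_{s,t}$ is the sum over all words $i_1\cdots i_m$ of
the signature coordinate times $A_{i_1}\cdots A_{i_m}$, and (R1) applies.

In case (N) the first bound is the chain rule with (R2). The jet
$(\Phi,\nabla\Phi,\dots,\nabla^k\Phi)$ solves an equation driven by $x$, whose vector fields
are polynomials in the derivative variables with $C_b^\infty$ coefficients. These variables
stay bounded by (R2), so the fields may be cut off to $C_b^\infty$ fields. Applying (R2) to
this equation shows that $y\mapsto\Phi_{s,t}(y)-y-\sum_jA_j(y)x^j_{s,t}$ is $O(\omega^2)$ in
$C_b^k$. The third bound now follows from Taylor's formula for $\varphi\circ\Phi_{s,t}$,
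with the second-order remainder in integral form.

\emph{Step 2 ($\omega>1$).} Write $S_{s,t}$ as a product of at most $N+1$ factors covered by
Step~1. This gives the first bound, which implies the other two because
$|x_{s,t}|\le C\omega$.
\end{proof}

\subsection{Insertions}

An \emph{insertion} is a list $\Pi=P_1(s_1)\cdots P_k(s_k)$ of admissible operators attached
to times. For $s_1<\dots<s_k$ put
\[
 \ins\Pi_x:=\ell\bigl(S_{0,s_1}P_1S_{s_1,s_2}\cdots P_kS_{s_k,1}f\bigr).
\]
A list written in another order is first sorted by time. The symbols $P(t-)$ and $P(t+)$ place
$P$ immediately before and after any other operator attached to $t$. The empty list gives
$F(x)$. By Lemma~\ref{lem:prop},
\begin{equation}\label{eq:insbound}
 |\ins\Pi_x|\le C^{N(x)+1}.
\end{equation}
Here and below, constants may depend on the system and on the operators in $\Pi$, but
\emph{never on the times}.

If $A(\dot x_u)$ is perturbed by $\epsilon B_u$, Duhamel's formula gives
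$\int_s^tS_{s,u}B_uS_{u,t}\,\dd u$ for the derivative of $S_{s,t}$ at $\epsilon=0$. Hence, for
piecewise-linear $h$,
\begin{equation}\label{eq:duhamel}
 \partial_\epsilon\big|_{\epsilon=0}\ins\Pi_{x+\epsilon h}
 =\sum_j\int_0^1\ins{\Pi\,A_j(u)}_x\,\dd h^j_u .
\end{equation}
Away from the times of $\Pi$ we also have
\begin{equation}\label{eq:slide}
 \partial_t\ins{\Pi\,P(t)}_x=\ins{\Pi\,[A(\dot x_t),P](t)}_x .
\end{equation}
At $t=s_l$ this function of $t$ jumps by the value of $\ins\Pi_x$ with $P_l$ replaced by
$[P_l,P]$.

The coefficient $\cB$ involves the integral
\begin{equation}\label{eq:BPi}
 B_\Pi(x):=\sum_{j=0}^d\int_0^1\ins{\Pi\,\Lambda_j(t)}_x\,\dd x^j_t ,
\end{equation}
with $\Lambda_j$ as in \eqref{eq:Q}. By the next lemma, every estimate for insertions applies
to it.

\begin{lemma}[an enlarged system]\label{lem:enlarge}
$B_\Pi(x)$ is the value, or a component of the value, of an insertion in another system,
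attached to the same times as $\Pi$.
\end{lemma}

\begin{proof}
In case (L) take the space $\mathsf E\oplus\mathsf E$, the operators
$\bigl(\begin{smallmatrix}A_j&\Lambda_j\\0&A_j\end{smallmatrix}\bigr)$, the vector $(0,f)$
and the inserted operators $P_l\oplus P_l$. The first component is $B_\Pi(x)$. In case (N)
the $\Lambda_j$ are vector fields. Add a coordinate $\epsilon$, take the fields
$A_j+\sin(\epsilon)\Lambda_j$, and replace $\ell$ by $\partial_\epsilon\partial^\nu$ at
$(y,0)$. Duhamel's formula gives $B_\Pi(x)$.
\end{proof}

\section{The class and the moment bounds}\label{sec:class}

Let $I_a=[a\delta,(a+1)\delta]$, $0\le a<n$, be the cells. Put $\Delta_a=X(I_a)$ and
$\Gamma^{n,i}_{ab}=\E[\Delta^i_a\Delta^i_b]$.

\begin{definition}[the class]\label{def:class}
A centred continuous Gaussian process $(X^1,\dots,X^d)$ with independent components and
$X_0=0$ belongs to $\cG(H,L)$ if, for all $n\ge1$ and $1\le i\le d$,
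\begin{align}
 &\max_a\sum_b|\Gamma^{n,i}_{ab}|\le L\delta^\alpha,\tag{A1}\\
 &\max_a\Gamma^{n,i}_{aa}\le L\delta^{2H},\qquad
 \sum_{a<n}\sum_{b<2n}\bigl|\Gamma^{2n,i}_{2a,b}-\Gamma^{2n,i}_{2a+1,b}\bigr|
 \le2L\delta^{2H-1}.\tag{A2}
\end{align}
\end{definition}

For $H\le\frac12$ we have $\alpha=2H$, and (A2) follows from (A1). We always adjoin the
coordinate $X^0_t=t$, and we put
\[
 X^{n,\lambda}:=(1-\lambda)X^n+\lambda X^{2n},\qquad 0\le\lambda\le1 .
\]
The quantities $F(X)$ and $\ins\Pi_X$ are those of the natural lift. From now on constants
may also depend on $H,L,d$, but not on $n$ or $\lambda$. The next lemma shows that (A1) alone
gives all the integrability we need.

\begin{lemma}[uniform moments]\label{lem:mom}
Let $X\in\cG(H,L)$ and $r<\infty$. The natural lift exists. For $x=X^{n,\lambda}$, both
$\omega_x(0,1)$ and $\ins\Pi_x$ have $L^r$ norm at most $C_r$. Moreover
$\ins\Pi_{X^n}\to\ins\Pi_X$ in $L^r$.
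\end{lemma}

\begin{proof}
We derive from (A1) the hypothesis of (R4) and an embedding of the Cameron--Martin space,
and then follow \cite{CLL}.

\emph{Step 1 (the covariance).} Let $\mathcal D_k$ be the set of dyadic intervals of length
$2^{-k}$. Up to endpoints, an interval is the union of its maximal dyadic subintervals, and
at most two of them lie in each $\mathcal D_k$. Non-overlapping intervals use different
dyadic intervals. For a continuous path $h$ and the increment covariance $R$ of a component,
Minkowski's inequality therefore gives
\begin{equation}\label{eq:dyadic}
 \|h\|_{q\text{-var}}\le2\sum_k\Bigl(\sum_{I\in\mathcal D_k}|h(I)|^q\Bigr)^{1/q},\quad
 V_\rho(R)\le4\sum_{k,l}\Bigl(\sum_{I\in\mathcal D_k,\,J\in\mathcal D_l}
 |R(I\times J)|^\rho\Bigr)^{1/\rho}.
\end{equation}
For $I\in\mathcal D_k$ and $l\le k$, (A1) gives
$\sum_{J\in\mathcal D_l}|R(I\times J)|\le L2^{-k\alpha}$. So
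$V_\rho(R)\le4L\sum_{k,l}2^{(k\vee l)(1/\rho-\alpha)}\le C$, and the natural lift exists.

Interpolation multiplies the $\rho$-variation of a path in a normed space by at most $3$
\cite[Prop.~5.20]{FV}. Apply this in each variable of $R$, viewing the increments over a
fixed partition in the other variable as a vector in $\ell^\rho$. This bounds $V_\rho$ for
the Gaussian part $y=x-te_0$ of $x$. By (R4) and (R3), all moments of $\omega_y(0,1)$ and
$\omega_x(0,1)$ are bounded.

\emph{Step 2 (the Cameron--Martin space).} Let $h_t=\E[\eta X^i_t]$ with $\E\eta^2\le1$. By
(A1) the symmetric matrix $\Gamma^{n,i}$ has operator norm at most $Ln^{-\alpha}$. Hence
$\sum_ah(I_a)^2\le Ln^{-\alpha}$, and
\[
 \Bigl(\sum_a|h(I_a)|^q\Bigr)^{1/q}\le L^{1/2}n^{1/q-(1+\alpha)/2}.
\]
The exponent is negative, so $\|h\|_{q\text{-var}}\le C$ by \eqref{eq:dyadic}. After
interpolation, the same bound holds on the Cameron--Martin unit ball $\mathcal K$ of $y$.

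\emph{Step 3 (the tail of $N$).} By (R3), on an interval where $\omega_{z+h}=1$, either
$\omega_z$ or the $q$-variation of $h$ exceeds a fixed positive constant. Superadditivity
gives
\[
 N(z+h)\le C\bigl(\omega_z(0,1)^p+\|h\|_{q\text{-var}}^q\bigr).
\]
Choose $C_0$ such that $y$ lies in $\mathcal Z=\{z:\omega_z(0,1)\le C_0\}$ with probability
at least $\frac12$. Borell's inequality gives
$\mathbb P(y\notin\mathcal Z+u\mathcal K)\le e^{-u^2/2}$, and so
$\mathbb P(N(x)>C(1+u^q))\le e^{-u^2/2}$. As $q<2$, every exponential moment of $N(x)$ is
bounded. Now \eqref{eq:insbound} gives the moments of $\ins\Pi_x$. Convergence in
probability follows from (R1)--(R4), and the moment bounds upgrade it to $L^r$.
\end{proof}

\paragraph{Integration by parts.} From now on $x=X^{n,\lambda}$, and we omit the subscript
$x$. Let $J_0,\dots,J_{2n-1}$ be the cells of the mesh $\delta/2$. For $i\ge1$ and a linear
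combination $\eta$ of the variables $X^i(J_b)$, put
\[
 m_\eta(\dd u):=\E[\eta\,\dot x^i_u]\,\dd u,\qquad
 |\eta|_*:=\sum_b|\E[\eta X^i(J_b)]| .
\]
The total variation of $m_\eta$ is at most $|\eta|_*$. Let $D_\eta$ be the derivative in the
direction of the path $u\mapsto\E[\eta x^i_u]e_i$. Gaussian integration by parts in finitely
many variables and \eqref{eq:duhamel} give
\begin{equation}\label{eq:ibp}
 \E[\eta\ins\Pi]=\E D_\eta\ins\Pi,\qquad
 D_\eta\ins\Pi=\int_0^1\ins{\Pi\,A_i(u)}\,m_\eta(\dd u).
\end{equation}
Iterating the second identity and using Lemma~\ref{lem:mom},
\begin{equation}\label{eq:der}
 \|D_{\eta_1}\cdots D_{\eta_k}\ins\Pi\|_{L^r}\le C\,|\eta_1|_*\cdots|\eta_k|_* .
\end{equation}

Let $\xi_a:=\frac12(X(J_{2a})-X(J_{2a+1}))$ be the midpoint displacement of $I_a$. Then
$\xi^0_a=0$ and $\Delta^0_a=\delta$. For $i\ge1$, (A1) and (A2) give
\begin{equation}\label{eq:stars}
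 |\Delta^i_a|_*+|\xi^i_a|_*\le3L\delta^\alpha,\qquad
 \sum_a|\xi^i_a|_*\le L\delta^{2H-1}.
\end{equation}

\section{The weak and the strong rate}\label{sec:rates}

For $t\in I_a$ write $\tau=nt-a\in[0,1]$, and let $\phi(\tau)=1-|2\tau-1|$. Inside an
integral over $t$, both $a$ and $\tau$ are functions of $t$. With this notation,
\[
 Z_t:=X^{2n}_t-X^n_t=\phi(\tau)\xi_a,\qquad
 \dot x_t=n\Delta_a+\lambda n\phi'(\tau)\xi_a .
\]
Put $A_{ij}=[A_i,A_j]$. Both theorems start from the following pathwise identity.

\begin{lemma}[one refinement]\label{lem:step}
For an insertion $\Pi=P_1(s_1)\cdots P_k(s_k)$ with distinct times,
\begin{equation}\label{eq:step}
 \partial_\lambda\ins\Pi
 =n\int_0^1\phi(\tau)\sum_{i=1}^d\sum_{\substack{0\le j\le d\\ j\ne i}}
 \xi^i_a\Delta^j_a\,\ins{\Pi\,A_{ij}(t)}\,\dd t
 -\sum_{l=1}^k\sum_{i=1}^dZ^i_{s_l}\ins{\Pi^{l,i}},
\end{equation}
where $\Pi^{l,i}$ is $\Pi$ with $P_l$ replaced by $[P_l,A_i]$.
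\end{lemma}

\begin{proof}
By \eqref{eq:duhamel}, $\partial_\lambda\ins\Pi=\sum_i\int_0^1\ins{\Pi A_i(t)}\,\dd Z^i_t$.
Integrate by parts in $t$, using \eqref{eq:slide} and $Z_0=Z_1=0$. The jumps give the last
sum in \eqref{eq:step}, and the rest is
$\int_0^1\ins{\Pi\,[A(Z_t),A(\dot x_t)](t)}\,\dd t$. Since $[A(\xi_a),A(\xi_a)]=0$, this
bracket equals $n\phi(\tau)[A(\xi_a),A(\Delta_a)]$. Finally $A_{ii}=0$.
\end{proof}

\begin{theorem}[the two rates]\label{thm:rates}
Let $H\in(\frac14,1)$, let $X\in\cG(H,L)$, and let $F$ be the output of a system. For all
$n\ge1$ and $\lambda\in[0,1]$,
\[
 |\E F(X^{n,\lambda})-\E F(X)|\le C\delta^{\min(2H,4H-1)},\qquad
 \|F(X^{n,\lambda})-F(X)\|_{L^2}\le C\delta^{2H-1/2}.
\]
The constant depends only on $H,L,d$ and the system. In case \textup{(L)} it depends on the
system only through upper bounds for $|f|$ and $\max_j\|A_j\|$.
\end{theorem}

\begin{proof}
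It suffices to prove the two bounds for $\E\partial_\lambda F(x)$ and
$\|\partial_\lambda F(x)\|_{L^2}$. Indeed, we can then integrate in $\lambda$ and sum a
geometric series over the meshes $2^{-k}\delta$, since $F(X^{2^kn})\to F(X)$ in $L^2$.

By Lemma~\ref{lem:step}, $\partial_\lambda F(x)$ is the sum, over $i\ge1$ and $j\ne i$, of
\[
 \Sigma:=\sum_a\xi^i_a\Delta^j_a\Psi_a,\qquad
 \Psi_a:=n\int_{I_a}\phi(\tau)\ins{A_{ij}(t)}\,\dd t .
\]
Fix $i,j$, drop these superscripts, and put $z_a=|\xi_a|_*$. Each $\Psi_a$ satisfies
\eqref{eq:der}, and the family $(\xi_a)$ is independent of $(\Delta_a)$.

\emph{Step 1 (the mean).} For $j\ge1$ we have
$\E[\xi_a\Delta_a\Psi_a]=\E D_{\xi_a}D_{\Delta_a}\Psi_a$. For $j=0$ this mean is
$\delta\,\E D_{\xi_a}\Psi_a$. In both cases \eqref{eq:der} and \eqref{eq:stars} give
\[
 |\E\Sigma|\le C\delta^\alpha\sum_az_a\le C\delta^{2H-1+\alpha}=C\delta^\gamma .
\]

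\emph{Step 2 (the second moment).} Let $\Theta_{ab}$ be the inner product of $\Psi_a$ and
$\Psi_b$, and let $\Gamma_{ab}=\E[\Delta_a\Delta_b]$. Integrating the Gaussian factors by
parts,
\[
 \E|\Sigma|^2=\sum_{a,b}\E\Bigl[\bigl(\E[\xi_a\xi_b]+D_{\xi_a}D_{\xi_b}\bigr)
 \bigl(\Gamma_{ab}+D_{\Delta_a}D_{\Delta_b}\bigr)\Theta_{ab}\Bigr].
\]
For $j=0$ this holds with $\Gamma_{ab}=\delta^2$ and $D_{\Delta_a}=0$. By the Leibniz rule
and \eqref{eq:der},
\[
 \E|\Sigma|^2\le C\sum_{a,b}\bigl(|\E[\xi_a\xi_b]|+z_az_b\bigr)
 \bigl(|\Gamma_{ab}|+\delta^{2\alpha}\bigr).
\]
We have $|\Gamma_{ab}|+\delta^{2\alpha}\le C\delta^{2H}$ and
$\sum_b|\E[\xi_a\xi_b]|\le z_a$. So the terms containing $\E[\xi_a\xi_b]$ contribute
$O(\delta^{4H-1})$. For the others, (A1) and \eqref{eq:stars} give
\[
 \sum_{a,b}z_az_b|\Gamma_{ab}|\le C\delta^{2H-1+2\alpha},\qquad
 \delta^{2\alpha}\sum_{a,b}z_az_b\le C\delta^{4H-2+2\alpha}.
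\]
Both are $O(\delta^{4H-1})$, because $2\alpha\ge\max(2H,1)$.
\end{proof}

For the signature, the theorem says that the level-$m$ weak errors satisfy
$\sum_mr^{2m}\|\cW_m\|^2\le C_r\delta^{2\gamma}$ for every $r$, uniformly over the class and
over $|\theta|\le L$. By Appendix~\ref{app:class}, this contains the upper bound in the main
theorem of \cite{Huber}.

\begin{remark}[finite $\rho$-variation is not enough]\label{rem:counter}
Let $H\le\frac12$. Condition (A1) cannot be replaced by the usual hypotheses
$V_{1/(2H)}(R)\le L$ and $\|X_{s,t}\|_{L^2}\le L|t-s|^H$. Take $n=16m^2$. Let
$v:[0,1]\to\RR^2$ go once around the unit square at constant speed during $[0,\frac12]$.
Afterwards let it rest at the origin, except in $m$ cells, in each of which it goes around a
square of side $\delta^H$ with the same orientation. Since $m\delta^{1/2}=\frac14$, both the
$H$-H\"older norm and the $\frac1{2H}$-variation of $v$ are bounded uniformly in $m$. So
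$X^i=\eta^i\cdot v$, with independent standard Gaussian vectors $\eta^1,\eta^2\in\RR^2$,
satisfies the two hypotheses uniformly. The L\'evy areas of $X^n$ and $X$ are
$\det(\eta^1,\eta^2)$ and $(1+m\delta^{2H})\det(\eta^1,\eta^2)$. The squared area is a linear
function of level $4$. Hence $\|\cW_4\|\ge c\,\delta^{2H-1/2}$, which is much larger than
$\delta^{4H-1}$.
\end{remark}

\section{The expansion of the weak error}\label{sec:exp}

In this section and the next, $X^1,\dots,X^d$ are independent standard fBms with Hurst index
$H$. For $H\in(\frac14,\frac34)$ put
\begin{equation}\label{eq:kappa}
 \kappa:=H^2\zeta(2-4H)+\sum_{k\ge1}\bigl(U_k^2-H^2k^{4H-2}\bigr),\qquad
 U_k:=\tfrac14\bigl(|k+1|^{2H}-|k-1|^{2H}\bigr).
\end{equation}
The terms of the series are $O(k^{4H-4})$. For $H<\frac12$ this is the constant
$\kappa_{\rm alt}$ of \cite[\S6]{Huber}, where it is shown to be negative. At $H=\frac12$ it
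equals $-\frac18$. For $H\ge\frac34$ we set $\kappa=0$. With $Q$ from \eqref{eq:Q} and
$B_\varnothing$ from \eqref{eq:BPi}, define $G_0=F$ and
\[
 G_k(x):=\int_{0<s_1<\dots<s_k<1}\ins{Q(s_1)\cdots Q(s_k)}_x\,\dd s,\qquad
 \cA_k:=\E G_k(X),\qquad \cB:=\lim_{n\to\infty}\E B_\varnothing(X^n).
\]
Lemma~\ref{lem:mom} gives $\E G_k(X^n)\to\cA_k$. By Lemmas~\ref{lem:enlarge}
and~\ref{lem:mom} and Theorem~\ref{thm:rates}, the limit $\cB$ exists and
\begin{equation}\label{eq:Bconv}
 |\E B_\Pi(X^{n,\lambda})|\le C,\qquad
 \E B_\varnothing(X^{n,\lambda})=\cB+O(\delta^\gamma).
\end{equation}
Finally, let $\varepsilon_\delta=\delta^{\min(6H-1,2)}$ if $H\ne\frac34$, and
$\varepsilon_\delta=\delta^2\log(2/\delta)$ if $H=\frac34$.

\begin{theorem}[the expansion]\label{thm:exp}
Let $H\in(\frac14,1)$, let $F$ be the output of a system, and let $K\ge0$ be the largest
integer with $K(4H-1)<\min(6H-1,2)$. Then, for all $n\ge1$,
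\[
 \Bigl|\E F(X^n)-\E F(X)-\sum_{k=1}^K\bigl(\kappa\,\delta^{4H-1}\bigr)^k\cA_k
 +\frac{\delta^{2H}}{12}\,\cB\Bigr|\le C\varepsilon_\delta .
\]
\end{theorem}

We first describe how the mean of an insertion depends on its times. This leads to a
differential equation in $\lambda$, which we then integrate over all finer meshes.

\subsection{Moving an operator}

The function $u\mapsto\E[X^i_{s,t}X^i_u]$ is a constant plus
$\frac12(|u-s|^{2H}-|u-t|^{2H})$. On $[0,1]$ the latter has at most three intervals of
monotonicity and modulus at most $|t-s|^\alpha$. Hence
\begin{equation}\label{eq:tv}
 \bigl\|u\mapsto\E[X^i_{s,t}X^i_u]\bigr\|_{1\text{-var};[0,1]}\le6|t-s|^\alpha .
\end{equation}
The next lemma transfers this regularity to the mean of an insertion.

\begin{lemma}[displacement]\label{lem:move}
Let $s<t$, and suppose that $\Pi$ has no time in $(s,t)$. For admissible $P$,
\[
 |\E\ins{\Pi\,P(t-)}-\E\ins{\Pi\,P(s+)}|\le C(t-s+\delta)^\alpha .
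\]
\end{lemma}

\begin{proof}
The two products differ only in the factors $SP$ and $PS$, where $S=S_{s,t}$. With
$T=A(x_{s,t})$,
\[
 SP-PS=[T,P]S+[S-1-T,P]-[T,P](S-1).
\]
By Lemma~\ref{lem:prop}, the last two terms contribute at most $C^{N(x)+1}\omega_x(s,t)^2$.
Enclose $[s,t]$ in a union of $m$ cells with $m\delta\le t-s+2\delta$. After an affine time
change, the increments of the Gaussian part of $x$ on this union have the law of those of
$(m\delta)^HX^{m,\lambda}$. So Lemma~\ref{lem:mom} and (R3) give
$\|\omega_x(s,t)\|_{L^4}\le C(t-s+\delta)^H$. Since $N(x)$ has bounded exponential moments,
this contribution has mean $O((t-s+\delta)^{2H})$, and $2H\ge\alpha$.

The first term contributes $\sum_j\E[x^j_{s,t}\ins{\Pi\,[A_j,P](s+)}]$. The summand $j=0$ is
$O(t-s)$. For $j\ge1$, $x^j_{s,t}$ is a convex combination of increments of $X^j$ between
nodes at distance at most $t-s+2\delta$. Thus $|x^j_{s,t}|_*\le C(t-s+\delta)^\alpha$ by
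\eqref{eq:tv}, and \eqref{eq:ibp} and \eqref{eq:der} finish the proof.
\end{proof}

In the presence of a Gaussian factor, the same displacement produces a commutator.

\begin{lemma}[crossing]\label{lem:cross}
In the setting of Lemma~\ref{lem:move}, let $\eta$ be $\Delta^j_a$ or $\xi^j_a$, and let $r$
be $s+$ or $t-$. For $j\ge1$,
\[
 \E[\eta\ins{\Pi\,P(t-)}]-\E[\eta\ins{\Pi\,P(s+)}]
 =\E[\eta\,x^j_{s,t}]\;\E\ins{\Pi\,[A_j,P](r)}
 +O\bigl(\delta^\alpha(t-s+\delta)^\alpha\bigr).
\]
For $j=0$ the same holds without the first term on the right.
\end{lemma}

\begin{proof}
For $j=0$, $\eta$ is $\delta$ or $0$, and Lemma~\ref{lem:move} applies. For $j\ge1$, by
\eqref{eq:ibp}, the left side is the integral against $m_\eta(\dd v)$ of
\[
 \E\ins{\Pi\,A_j(v)P(t-)}-\E\ins{\Pi\,A_j(v)P(s+)} .
\]
If $v\notin[s,t]$, this is $O((t-s+\delta)^\alpha)$ by Lemma~\ref{lem:move}. If $v\in(s,t)$,
move $P$ to $v+$ in the first term and to $v-$ in the second. The difference becomes
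$\E\ins{\Pi\,[A_j,P](v)}$, and we move this commutator to $r$. Each move costs
$O((t-s+\delta)^\alpha)$. It remains to note that $m_\eta((s,t))=\E[\eta x^j_{s,t}]$ and
$|\eta|_*\le C\delta^\alpha$.
\end{proof}

One such commutator will drop out, because of the identity
\begin{equation}\label{eq:jacobi}
 \sum_{j=1}^d[A_j,\Lambda_j]=\sum_{i,j=1}^d[A_j,[A_i,A_{ij}]]=0 .
\end{equation}
Indeed, Jacobi's identity and $[A_{ji},A_{ij}]=0$ give
$[A_j,[A_i,A_{ij}]]=[A_i,[A_j,A_{ij}]]=-[A_i,[A_j,A_{ji}]]$. So the summand is antisymmetric
in $(i,j)$.

\subsection{The derivative along a refinement}

For $z\in\RR$ put
\[
 g(z)=\tfrac14\bigl(|z|^{2H}+|z-1|^{2H}\bigr)-\tfrac12|z-\tfrac12|^{2H},\qquad
 h(z)=\tfrac12\bigl(|z|^{2H}-|z-1|^{2H}\bigr).
\]
Let $g_0$ and $g_1$ be the interpolants of $g$ on $\mathbb Z$ and on $\frac12\mathbb Z$, and
let $g_\lambda=(1-\lambda)g_0+\lambda g_1$. Define $h_\lambda$ in the same way. For $i\ge1$
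and $t\in I_a$, the covariance of fBm gives
\begin{equation}\label{eq:gh}
 \mu_a(\dd u):=m_{\xi^i_a}(\dd u)=\delta^{2H}n\,g_\lambda'(nu-a)\,\dd u,\qquad
 \E[\Delta^i_ax^i_{t,u}]=\delta^{2H}\bigl(h_\lambda(nu-a)-h_\lambda(\tau)\bigr).
\end{equation}
Let $w(z)=(1+|z|)^{2H-3}$ if $H\ne\frac12$, and $w=\mathbf 1_{[-2,2]}$ if $H=\frac12$. The
function $g$ is a second difference, and at $H=\frac12$ it vanishes outside $[0,1]$. Hence
$g_\lambda(\pm\infty)=0$ and, for all $\tau\in[0,1]$,
\begin{equation}\label{eq:w}
 |g_\lambda'(z)|\le Cw(z-\tau),\quad |h_\lambda(z)|\le C(1+|z|)^{2H-\alpha},\quad
 \int_\RR\min(1+|z|,n)\,w(z)\,\dd z\le Cn^{2H-\alpha}.
\end{equation}
Define
\[
 \beta(\lambda):=\int_0^1\phi\,g_\lambda\,\dd\tau,\qquad
 c(\lambda):=-\int_\RR h_\lambda\,\dd g_\lambda\quad(H<\tfrac34),
\]
and put $c=0$ for $H\ge\frac34$. Appendix~\ref{app:const} shows that
\begin{equation}\label{eq:consts}
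 \int_0^1\beta(\lambda)\,\dd\lambda=\frac{1-2^{-2H}}{12},\qquad
 \int_0^1c(\lambda)\,\dd\lambda=(2^{1-4H}-1)\,\kappa .
\end{equation}

The next proposition is the main estimate. We prove it for every insertion, so that it can be
iterated.

\begin{proposition}[the refinement equation]\label{prop:ode}
For an insertion $\Pi$ with distinct times, uniformly in those times,
\[
 \partial_\lambda\E\ins\Pi=c(\lambda)\,\delta^{4H-1}\int_0^1\E\ins{\Pi\,Q(t)}\,\dd t
 +\beta(\lambda)\,\delta^{2H}\,\E B_\Pi(x)
 +O\bigl(\varepsilon_\delta+\mathbf 1_{\Pi\ne\varnothing}\,\delta^{2H}\bigr).
\]
\end{proposition}

\begin{proof}
We integrate $\xi_a$ by parts in \eqref{eq:step} and move the new operator to the time $t$.
Note that $\delta^{2\alpha}\le\delta^{3\alpha-1}\le C\varepsilon_\delta$.

\emph{Step 1 (integration by parts).} Since $w$ is integrable, $|\xi^i_a|_*\le C\delta^{2H}$.
By \eqref{eq:ibp}, the last sum in \eqref{eq:step} has mean $O(\delta^{2H})$, and it is absent
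if $\Pi=\varnothing$. As $\xi^i_a$ is independent of $\Delta^j_a$ for $j\ne i$, the first term
of \eqref{eq:step} has mean
\begin{equation}\label{eq:main}
 n\int_0^1\phi(\tau)\int_0^1\psi(t,u)\,\mu_a(\dd u)\,\dd t,\qquad
 \psi(t,u):=\sum_{i=1}^d\sum_{j=0}^d\E\bigl[\Delta^j_a\ins{\Pi\,A_{ij}(t)A_i(u)}\bigr].
\end{equation}
By \eqref{eq:ibp}--\eqref{eq:stars}, $|\psi|\le C\delta^\alpha$.

\emph{Step 2 (moving $A_i$ from $u$ to $t$).} Suppose that no time of $\Pi$ lies between $t$
and $u$. Apply Lemma~\ref{lem:cross} to the insertion $\Pi A_{ij}(t)$, with $P=A_i$. Since
$\sum_{i,j\ge1}A_{ij}A_{ji}=-2Q$, we obtain
\begin{equation}\label{eq:psi}
 \psi(t,u)=\psi(t,t\pm)-2\,\E[\Delta^1_ax^1_{t,u}]\;\E\ins{\Pi\,Q(t)}
 +O\bigl(\delta^\alpha(|u-t|+\delta)^\alpha\bigr),
\end{equation}
where $\pm$ is the sign of $u-t$. For the remaining pairs $(t,u)$, \eqref{eq:psi} holds with
error $O(\delta^\alpha)$, because each of its terms is of that order.

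By \eqref{eq:gh} and \eqref{eq:w}, in the variable $v=u-t$ the measure $|\mu_a|$ is dominated
by $\bar\mu(\dd v)=C\delta^{2H}n\,w(nv)\,\dd v$, and
\[
 \int_{-1}^1(|v|+\delta)\,\bar\mu(\dd v)\le C\delta^{1+\alpha}.
\]
Since $(|v|+\delta)^\alpha\le\delta^{\alpha-1}(|v|+\delta)$, the error in \eqref{eq:psi}
contributes at most $Cn\delta^\alpha\delta^{\alpha-1}\delta^{1+\alpha}=C\delta^{3\alpha-1}$ to
\eqref{eq:main}. For fixed $v$, the remaining pairs correspond to a set of times $t$ of
measure $O(|v|)$. They contribute at most
$Cn\delta^\alpha\delta^{1+\alpha}=C\delta^{2\alpha}$. So \eqref{eq:main} equals
$T_1+T_2+O(\varepsilon_\delta)$, where
\begin{align*}
 T_1&=n\int_0^1\phi(\tau)\bigl\{\mu_a([0,t])\,\psi(t,t-)+\mu_a([t,1])\,\psi(t,t+)\bigr\}\dd t,\\
 T_2&=-2\delta^{4H-1}\int_0^1\phi(\tau)
 \Bigl(\int_{-a}^{n-a}\bigl(h_\lambda(z)-h_\lambda(\tau)\bigr)\dd g_\lambda(z)\Bigr)
 \E\ins{\Pi\,Q(t)}\,\dd t .
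\end{align*}
In both terms we use the following count, valid for every real $z$:
\begin{equation}\label{eq:count}
 \#\{0\le a<n:\ z\notin[-a,n-a]\}\le\min(1+|z|,n).
\end{equation}

\emph{Step 3 (the term $T_1$).} We have
$\mu_a([0,t])=\delta^{2H}(g_\lambda(\tau)-g_\lambda(-a))$ and
$\mu_a([t,1])=\delta^{2H}(g_\lambda(n-a)-g_\lambda(\tau))$. Writing the boundary values as
tail integrals of $g'_\lambda$, and using \eqref{eq:count} and \eqref{eq:w},
\[
 \sum_a\bigl(|g_\lambda(-a)|+|g_\lambda(n-a)|\bigr)\le Cn^{2H-\alpha}.
\]
They therefore contribute $O(\delta^{2\alpha})$. Put
\[
 \chi(t):=\sum_{j=0}^d\E[\Delta^j_a\ins{\Pi\,\Lambda_j(t)}],\qquad
 \tilde\chi(t):=\sum_{j=0}^d\E[\xi^j_a\ins{\Pi\,\Lambda_j(t)}].
\]
Then $\psi(t,t-)-\psi(t,t+)=\chi(t)$, and
\[
 T_1=\delta^{2H}n\int_0^1\phi(\tau)g_\lambda(\tau)\chi(t)\,\dd t+O(\delta^{2\alpha}),\qquad
 \E B_\Pi(x)=n\int_0^1\bigl(\chi(t)+\lambda\phi'(\tau)\tilde\chi(t)\bigr)\dd t .
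\]
On a cell containing no time of $\Pi$, both $\chi$ and $\tilde\chi$ have oscillation
$O(\delta^{2\alpha})$. Indeed, in Lemma~\ref{lem:cross} the factor $\E[\eta x^j_{s,t}]$ is the
same for all $j\ge1$, so the commutator terms cancel by \eqref{eq:jacobi}. There are boundedly
many other cells, and on them both functions are $O(\delta^\alpha)$. Hence, in each of the two
integrals $n\int_0^1$, we may replace the weights $\phi g_\lambda$ and $\phi'$ by their means
$\beta(\lambda)$ and $0$, at a cost $O(n\delta^{2\alpha}+\delta^\alpha)=O(\delta^{2\alpha-1})$.
As $2H\ge\alpha$,
\[
 T_1=\beta(\lambda)\,\delta^{2H}\,\E B_\Pi(x)+O(\delta^{3\alpha-1}).
\]

\emph{Step 4 (the term $T_2$).} If $H\ge\frac34$, then \eqref{eq:w} gives
$|T_2|\le C\delta^{4H-1}\int_0^n(1+z)^{4H-4}\dd z\le C\varepsilon_\delta$, as required.

Let $H<\frac34$. By \eqref{eq:count}, extending the inner integral to $\RR$ costs at most
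\[
 C\delta^{4H}\int_\RR\min(1+|z|,n)(1+|z|)^{2H-\alpha}w(z)\,\dd z
 \le C\delta^{4H}n^{4H-2\alpha}=C\delta^{2\alpha}.
\]
The extended integral equals $-c(\lambda)$, since $\int_\RR\dd g_\lambda=0$. By
Lemma~\ref{lem:move}, the bounded function $t\mapsto\E\ins{\Pi Q(t)}$ has oscillation
$O(\delta^\alpha)$ on all but boundedly many cells. So we may replace $\phi$ by its mean
$\frac12$, at a cost $O(\delta^{4H-1+\alpha})=O(\delta^{3\alpha-1})$. Thus
\[
 T_2=c(\lambda)\,\delta^{4H-1}\int_0^1\E\ins{\Pi\,Q(t)}\,\dd t+O(\varepsilon_\delta).\qedhere
\]
\end{proof}

\subsection{Summing over the meshes}

\begin{proof}[Proof of Theorem~\ref{thm:exp}]
The means $\E G_k$ satisfy a triangular system of equations in $\lambda$. We solve it with an
integrating factor.

\emph{Step 1 (the system).} Put
$\sigma(n,\lambda)=\delta^{4H-1}\bigl(\kappa+\int_0^\lambda c\bigr)$ and
$\sigma'=\partial_\lambda\sigma=c(\lambda)\delta^{4H-1}$. By \eqref{eq:consts},
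$\sigma(n,1)=\sigma(2n,0)$. Apply Proposition~\ref{prop:ode} to $\Pi=Q(s_1)\cdots Q(s_k)$ and
integrate over the simplex. The new time has $k+1$ possible positions among the old ones.
Using \eqref{eq:Bconv}, $\delta^{2H+\gamma}\le C\varepsilon_\delta$ and
$\varepsilon_\delta\le C\delta^{2H}$, we obtain
\begin{align*}
 \partial_\lambda\E G_0(x)&=\sigma'\,\E G_1(x)+\beta(\lambda)\delta^{2H}\cB
 +O(\varepsilon_\delta),\\
 \partial_\lambda\E G_k(x)&=(k+1)\,\sigma'\,\E G_{k+1}(x)+O(\delta^{2H})\qquad(k\ge1).
\end{align*}

\emph{Step 2 (the integrating factor).} Fix $\delta_0=1/n_0$ and
$\sigma_0=\kappa\delta_0^{4H-1}$. For $n=2^ln_0$, $l\ge0$, put
\[
 \mathcal M(n,\lambda):=\sum_{k=0}^K\bigl(\sigma_0-\sigma(n,\lambda)\bigr)^k\,
 \E G_k(X^{n,\lambda}).
\]
Then $\mathcal M(n_0,0)=\E F(X^{n_0})$ and $\mathcal M(n,1)=\mathcal M(2n,0)$, and
$\mathcal M(n,0)\to\E F(X)+\sum_{k=1}^K\sigma_0^k\cA_k$ as $l\to\infty$. In
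$\partial_\lambda\mathcal M$, the terms containing $\sigma'$ telescope to
$(K+1)(\sigma_0-\sigma)^K\sigma'\,\E G_{K+1}$. Since $|\sigma_0-\sigma|\le C\delta_0^{4H-1}$,
\[
 \partial_\lambda\mathcal M=\beta(\lambda)\delta^{2H}\cB
 +O\bigl(\varepsilon_\delta+\delta_0^{4H-1}\delta^{2H}+\delta_0^{K(4H-1)}\delta^{4H-1}\bigr).
\]

\emph{Conclusion.} Integrate over $\lambda$ and sum over $\delta=2^{-l}\delta_0$. By
\eqref{eq:consts},
\[
 \E F(X)+\sum_{k=1}^K\sigma_0^k\cA_k-\E F(X^{n_0})=\frac{\delta_0^{2H}}{12}\,\cB
 +O\bigl(\varepsilon_{\delta_0}+\delta_0^{6H-1}+\delta_0^{(K+1)(4H-1)}\bigr).
\]
By the choice of $K$, the remainder is $O(\varepsilon_{\delta_0})$.
\end{proof}

\section{Consequences: the level structure, and extrapolation}\label{sec:cons}

Let $F$ be the signature of $\theta te_1+X_t$, and write $\cW^{\mathsf w}$ for the coordinate
of $\cW$ at a word $\mathsf w$. By Theorem~\ref{thm:exp}, in every norm $\|\cdot\|_r$,
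\begin{equation}\label{eq:lead}
 \lim_{\delta\to0}\delta^{-\gamma}\cW=
 \begin{cases}
 \kappa\cA_1,&\frac14<H<\frac12,\\[2pt]
 -\frac18\cA_1-\frac1{12}\cB,&H=\frac12,\\[2pt]
 -\frac1{12}\cB,&\frac12<H<1.
 \end{cases}
\end{equation}

\begin{remark}[level $4$]\label{rem:four}
Let $\theta=0$. Level $4$ of $\cA_1$ is $Q$, whose coordinates at $(1122,1212,1221)$ are
$(0,1,-1)$. Level $4$ of $\cB$ is $\frac12\sum_j(e_j\Lambda_j+\Lambda_je_j)$, whose
coordinates are $(1,-2,1)$. So the three cases of \eqref{eq:lead} give $(0,\kappa,-\kappa)$,
$(-\frac1{12},\frac1{24},\frac1{24})$ and $(-\frac1{12},\frac16,-\frac1{12})$. These agree
with the values obtained in \cite{Huber} by three separate computations.
\end{remark}

For $H<\frac12$, \cite{Huber} observes numerically that level $6$ attains the rate, and proves
that a drift attains it at level $5$ when $d\ge3$. The next corollary covers all levels and
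all $d\ge2$.

\begin{corollary}[the rate at every level]\label{cor:levels}
Let $d\ge2$, $m\ge4$ and $M_k(t)=\E(\theta t+X^1_t)^k/k!$. Then
\begin{align*}
 \delta^{1-4H}\,\cW^{1^{m-3}221}&\to-\kappa\int_0^1M_{m-4}(t)\,\dd t&&(H<\tfrac12),\\
 \delta^{-2H}\,\cW^{1^{m-2}22}&\to-\frac1{12}\Bigl(M_{m-2}(1)
 +H\int_0^1M_{m-4}(t)(1-t)^{2H-1}\dd t\Bigr)&&(H\ge\tfrac12).
\end{align*}
In particular $\|\cW_m\|\asymp\delta^\gamma$ as $\delta\to0$, if $m$ is even or $\theta\ne0$.
\end{corollary}

\begin{proof}
The only block of four consecutive letters of $1^{m-3}221$ that occurs in $Q$ is the final
$1221$, with coefficient $-1$. This gives the first limit.

No block of $1^{m-2}22$ occurs in $Q$, so $\cA_1$ vanishes at this word. Two of its blocks
occur in the $\Lambda_j$, each with coefficient $1$: the block $122$ in $\Lambda_1$ (recall
that $\Lambda_0=\theta\Lambda_1$), and the block $112$ in $\Lambda_2$. With $x=X^n$ and
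$y_t=\theta t+x^1_t$, the coordinate of $B_\varnothing(x)$ is therefore
\[
 \frac{y_1^{m-2}}{(m-2)!}-\frac12\int_0^1\frac{y_t^{m-4}}{(m-4)!}\,\dd\,(x^2_{t,1})^2 .
\]
The two components are independent. For $H\ge\frac12$, the functions
$t\mapsto\E(x^2_{t,1})^2$ are Lipschitz uniformly in $n$, by \eqref{eq:stars}, and converge
uniformly to $(1-t)^{2H}$. The moments of $y_t$ also converge uniformly. This gives the second
limit.

For $t>0$, $M_k(t)$ is positive if $k$ is even and has the sign of $\theta$ if $k$ is odd.
Since $\kappa<0$ for $H<\frac12$, the limits are nonzero in the stated cases.
\end{proof}

If $m$ is odd and $\theta=0$, then $\cW_m=0$ by symmetry. We now return to a general system.

\begin{corollary}[extrapolation]\label{cor:rich}
Let $\mathcal E=\{2H\}\cup\{k(4H-1):1\le k\le K\}$, and define weights $\pi_l$ by
\[
 \sum_l\pi_lz^l=\prod_{s\in\mathcal E}\frac{z-2^{-s}}{1-2^{-s}} .
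\]
For the output $F$ of any system,
$\bigl|\sum_l\pi_l\,\E F(X^{2^ln})-\E F(X)\bigr|\le C\varepsilon_\delta$.
\end{corollary}

\begin{proof}
We have $\sum_l\pi_l=1$, and $\sum_l\pi_l2^{-ls}=0$ for $s\in\mathcal E$. Apply
Theorem~\ref{thm:exp} at each mesh.
\end{proof}

There is no conflict with the lower bound $\delta^\gamma$ of \cite[\S8]{Huber}. That bound
concerns the worst case over a class, whereas here the law is fixed.

\section{Discussion and open questions}\label{sec:disc}

\paragraph{Summary.} The rates $\delta^\gamma$ and $\delta^{2H-1/2}$ do not depend on the
polynomial structure of the truncated signature. They follow from the identity
\eqref{eq:step} and from row sums of the covariance. For fBm, up to the remainder
$\varepsilon_\delta$, interpolation has two effects on a mean. It formally adds
$\kappa\delta^{4H-1}Q$ to the drift operator $A_0$, and it replaces each $A_j$ by
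$A_j-\frac1{12}\delta^{2H}\Lambda_j$.

\paragraph{Open questions.}
\emph{(i) Other drivers.} The rates hold over $\cG(H,L)$, but we prove the expansion only for
fBm. We expect the leading term to have an analogue for locally self-similar drivers.

\emph{(ii) The remainder.} We do not determine the term of order $\varepsilon_\delta$, and we
do not claim that the constant in Theorem~\ref{thm:exp} is uniform in $H$.

\emph{(iii) Smoothness.} We have not tried to minimise the number of derivatives in case (N).
Test functions that are only measurable, under a H\"ormander condition, are not covered.

\appendix

\section{Verification of the class conditions}\label{app:class}

\paragraph{Fractional Brownian motion.} Condition (A1) follows from \eqref{eq:tv}. We have
$\Gamma^{n,i}_{aa}=\delta^{2H}$. The inner sum in (A2) is $2|\xi^i_a|_*$, which is at most
$2\delta^{2H}$ times the total variation of $g$ on $\RR$. The latter is finite.

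\paragraph{The class $\mathcal P(H,L)$.} Let $G$ be the Gaussian part of a law in
\cite[Definition~3.1]{Huber}, let $\varrho$ be its increment-covariance kernel, and let
$\varrho^n$ be the average of $\varrho$ over products of cells. We use only the following
consequences of that definition.
\begin{itemize}[itemsep=1pt]
\item By (C2), $\Gamma^{n,i}_{aa}\le L\delta^{2H}$.
\item For $H<\frac12$, the first half of (C4) is
$\sum_{b\ne a}\int_{I_a\times I_b}|\varrho|\le L\delta^{2H}$.
\item For $H\ge\frac12$, (C3) gives $|\varrho|(I_a\times[0,1])\le L\delta$.
\item For $H>\frac12$, (C1) is $\|\varrho-\varrho^n\|_{L^1}\le L\delta^{2H-1}$.
\end{itemize}
The first three give (A1), with constant $2L$, and the first half of (A2). The function
$\varrho^n$ has the same integral over $J_{2a}\times J_b$ and over $J_{2a+1}\times J_b$. So for
$H>\frac12$ the double sum in (A2) is at most $\|\varrho-\varrho^n\|_{L^1}$. Hence
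$G\in\cG(H,2L)$. The canonical correlations in (C4), condition (C5) and the moment condition
are not used.

\paragraph{Fractional Ornstein--Uhlenbeck processes.} Let the components be independent
copies of $O_t-O_0$, where $O$ is the stationary solution of
$\dd O=-\vartheta O\,\dd t+\dd B^H$ and $\vartheta>0$. The covariance function $k$ of $O$ has
spectral density $C_H|z|^{1-2H}/(\vartheta^2+z^2)$, where $C_H|z|^{1-2H}$ is that of
$\dot B^H$. From $z^2/(\vartheta^2+z^2)=1-\vartheta^2/(\vartheta^2+z^2)$ we get
\[
 \Gamma^{n,i}_{ab}=\E[B^H(I_a)B^H(I_b)]-\vartheta^2\int_{I_a\times I_b}k(t-s)\,\dd s\,\dd t .
\]
Since $k$ is bounded, the last term is $O(\delta^2)$ and adds $O(\delta)$ to each row sum. For
$H>\frac12$ the spectral density has a finite first moment, so $k$ is Lipschitz. The last term
then adds $O(n^2\delta^3)=O(\delta^{2H-1})$ to the double sum in (A2). So the process lies in
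$\cG(H,L)$ for some $L$.

\section{The two constants}\label{app:const}

We prove \eqref{eq:consts}.

\emph{The constant $\frac1{12}$.} We have $g(0)=g(1)=\frac14-2^{-1-2H}$ and
$g(\frac12)=2^{-1-2H}$. On $[0,1]$, $g_\lambda=g(0)+\lambda(g(\frac12)-g(0))\phi$. Since
$\int_0^1\phi=\frac12$ and $\int_0^1\phi^2=\frac13$,
\[
 \int_0^1\beta=\tfrac13g(0)+\tfrac16g(\tfrac12)=\tfrac1{12}(1-2^{-2H}).
\]

\emph{The constant $\kappa$.} Let $H<\frac34$. On each interval between consecutive integers,
$g_1-g_0$ and $h_1-h_0$ are multiples of the tent function $\phi$, and
$\int_0^1\phi\,\dd\phi=0$. So $c$ is affine in $\lambda$, and $\int_0^1c=\frac12(c(0)+c(1))$.

Put $\sg_k=g(\frac{k+1}2)$, $\sh_k=h(\frac{k+1}2)$ and $s_k=\sh_{k-1}+\sh_{k+1}$. The integer
nodes correspond to odd $k$. The definitions give
\[
 \sh_k=2^{1-2H}U_k,\qquad s_{2m}=2U_m,\qquad \sg_{k+1}-\sg_{k-1}=\tfrac12(s_k-2\sh_k).
\]
Integrating the piecewise-linear functions exactly,
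\[
 c(0)=-\tfrac14\sum_{k\text{ even}}s_k(s_k-2\sh_k),\qquad
 c(1)=-\tfrac14\sum_{k\in\mathbb Z}\sh_k(s_k-2\sh_k)
 =\tfrac14\sum_{k\in\mathbb Z}(\sh_{k+1}-\sh_k)^2 .
\]
The terms of these series are $O(|k|^{4H-4})$. The last equality is a summation by parts,
with boundary terms $O(|k|^{4H-3})\to0$. Grouping the last series in pairs and adding,
\begin{align*}
 \int_0^1c&=\tfrac18\sum_{k\text{ even}}\bigl(\sh_{k-1}^2+2\sh_k^2+\sh_{k+1}^2-s_k^2\bigr)\\
 &=\lim_{M\to\infty}\Bigl[2^{1-4H}\Bigl(\sum_{k=1}^{2M}U_k^2+\tfrac12U_{2M+1}^2\Bigr)
 -\sum_{k=1}^MU_k^2\Bigr].
\end{align*}
We have $U_k^2=H^2k^{4H-2}+O(k^{4H-4})$ with $4H-2\in(-1,1)$. The Euler--Maclaurin formula and
\eqref{eq:kappa} therefore give
\begin{align*}
 \sum_{k=1}^MU_k^2&=\kappa+\frac{H^2(M+\frac12)^{4H-1}}{4H-1}+o(1),\\
 \sum_{k=1}^{2M}U_k^2+\tfrac12U_{2M+1}^2&=\kappa+\frac{H^2(2M+1)^{4H-1}}{4H-1}+o(1).
\end{align*}
The growing terms cancel, and $\int_0^1c=(2^{1-4H}-1)\kappa$. \qed

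\begin{thebibliography}{99}\small
\bibitem{ABPR} E.~Abi Jaber, D.~Bastide, R.~P\'echeul and C.~Rey. Convergence rates for
truncated and discretised signature expansions. arXiv:2611.16087, 2026.
\bibitem{AG} A.~Agrachev and R.~Gamkrelidze. The exponential representation of flows and the
chronological calculus. \emph{Mat. Sb.} 107, 1978.
\bibitem{AN} S.~Aida and N.~Naganuma. An interpolation of discrete rough differential
equations and its applications to analysis of error distributions. arXiv:2302.03912.
\bibitem{BFRS} C.~Bayer, P.~Friz, S.~Riedel and J.~Schoenmakers. From rough path estimates to
multilevel Monte Carlo. \emph{SIAM J. Numer. Anal.} 54, 2016.
\bibitem{CLL} T.~Cass, C.~Litterer and T.~Lyons. Integrability and tail estimates for Gaussian
rough differential equations. \emph{Ann. Probab.} 41, 2013.
\bibitem{CL} I.~Chevyrev and T.~Lyons. Characteristic functions of measures on geometric rough
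paths. \emph{Ann. Probab.} 44, 2016.
\bibitem{CKL} E.~Cl\'ement, A.~Kohatsu-Higa and D.~Lamberton. A duality approach for the weak
approximation of stochastic differential equations. \emph{Ann. Appl. Probab.} 16, 2006.
\bibitem{CQ} L.~Coutin and Z.~Qian. Stochastic analysis, rough path analysis and fractional
Brownian motions. \emph{Probab. Theory Related Fields} 122, 2002.
\bibitem{FGGR} P.~Friz, B.~Gess, A.~Gulisashvili and S.~Riedel. The Jain--Monrad criterion for
rough paths and applications to random Fourier series and non-Markovian H\"ormander theory.
\emph{Ann. Probab.} 44, 2016.
\bibitem{FH} P.~Friz and M.~Hairer. \emph{A Course on Rough Paths}. Springer, 2014.
\bibitem{FR} P.~Friz and S.~Riedel. Convergence rates for the full Gaussian rough paths.
\emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 50, 2014.
\bibitem{FV} P.~Friz and N.~Victoir. \emph{Multidimensional Stochastic Processes as Rough
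Paths}. Cambridge University Press, 2010.
\bibitem{FV11} P.~Friz and N.~Victoir. A note on higher dimensional $p$-variation.
\emph{Electron. J. Probab.} 16, 2011.
\bibitem{Hai} M.~Hairer. Renormalisation in the presence of variance blowup. arXiv:2401.10868.
\bibitem{HLN} Y.~Hu, Y.~Liu and D.~Nualart. Rate of convergence and asymptotic error
distribution of Euler approximation schemes for fractional diffusions.
\emph{Ann. Appl. Probab.} 26, 2016.
\bibitem{Huber} F.~Huber. Weak and strong discretization errors for signatures of Gaussian
processes. arXiv:2611.08588, 2026.
\bibitem{LLT} J.~Le\'on, Y.~Liu and S.~Tindel. Euler scheme for SDEs driven by fractional
Brownian motions: integrability and convergence in law. \emph{Ann. Appl. Probab.} 35, 2025.
\bibitem{LT} Y.~Liu and S.~Tindel. First-order Euler scheme for SDEs driven by fractional
Brownian motions: the rough case. \emph{Ann. Appl. Probab.} 29, 2019.
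\bibitem{Lyons} T.~Lyons. Differential equations driven by rough signals.
\emph{Rev. Mat. Iberoam.} 14, 1998.
\bibitem{Nag} N.~Naganuma. Exact convergence rate of the Wong--Zakai approximation to RDEs
driven by Gaussian rough paths. \emph{RIMS K\^oky\^uroku} 1952, 135--142, 2015.
\bibitem{NX} H.~Ni and W.~Xu. Concentration and exact convergence rates for expected Brownian
signatures. arXiv:1208.1067.
\bibitem{NNT} I.~Nourdin, D.~Nualart and C.~Tudor. Central and non-central limit theorems for
weighted power variations of fractional Brownian motion.
\emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 46, 2010.
\bibitem{Pas} R.~Passeggeri. On the signature and cubature of the fractional Brownian motion
for $H>\frac12$. \emph{Stochastic Process. Appl.} 130, 2020.
\bibitem{TT} D.~Talay and L.~Tubaro. Expansion of the global error for numerical schemes
solving stochastic differential equations. \emph{Stochastic Anal. Appl.} 8, 1990.
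\end{thebibliography}

\end{document}
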